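# Bispans for arbitrary operads, and rig categories as models for ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cnossen, Haugseng, Lenz and Linskens identified homotopy-coherent commutative semirings with product-preserving functors on bispans. We extend their theorem and its normed version from the commutative operad to all ∞-operads. We then use this extension to show that the spaces in their theorem can be replaced by ordinary categories. Ordinary commutative rig categories model all connective $E_\infty$-ring spectra and, with finer weak equivalences, all connective ultra-commutative global ring spectra. Those with an action of a finite group $G$ model all connective normed $G$-ring spectra.

## 1. Introduction

"Category" means ∞-category unless preceded by "ordinary", and "operad" means small coloured ∞-operad. We write $\mathcal S$ for spaces, $\mathbb F$ for finite sets, $\mathcal P$ for presheaves of spaces, and $\operatorname{Fun}^\times$ for functors preserving finite products. We write $\mathrm{Cat}_1$ for the $(2,1)$-category of small ordinary categories, and $|-|$ for the classifying space.

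A functor $\mathcal A\to\mathcal A'$ is a *localization* if it induces an equivalence $\mathcal A[W^{-1}]\simeq\mathcal A'$, where $W$ is the class of maps it inverts.

### Previous results

Let $\mathcal C$ be presentable and cartesian closed, and give $\mathrm{CMon}(\mathcal C)$ the tensor product of Gepner–Groth–Nikolaus [GGN]. The main theorem of [CHLL1] is the equivalence
$$\mathrm{CRig}(\mathcal C):=\mathrm{CAlg}(\mathrm{CMon}(\mathcal C))\simeq \operatorname{Fun}^\times(\mathrm{Bispan}(\mathbb F),\mathcal C).$$
It was extended to normed semirings in [CHLL2]. In particular, connective normed $G$-ring spectra are the grouplike product-preserving functors $\mathrm{Bispan}(\mathbb F_G)\to\mathcal S$, where $\mathbb F_G$ denotes finite $G$-sets. Lenz–Linskens–Pützstück [LLP] identified normed $G$-ring spectra with strictly commutative ones, and proved the analogous bispan description of connective ultra-commutative global ring spectra. Here and below, "global" refers to all finite groups. Fan [Fa] recently gave new proofs for $\mathbb F$ and $\mathbb F_G$.

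These results concern the terminal operad only. Moreover, although the bispan categories are $(2,1)$-categories, the functors describing ring spectra take values in spaces. They therefore carry infinitely many levels of coherence data.

Without a multiplication, ordinary categories are known to suffice. Thomason [T2] proved that symmetric monoidal categories model all connective spectra, and Mandell [Md] gave another proof. Lenz [Le] proved the equivariant and global versions; see also [CCP].

With a multiplication, Elmendorf [El] and Johnson–Yau [JY] established multiplicative properties of Mandell's inverse $K$-theory. Building on work of Yau, Manco [Mc] realized $E_n$-algebras in $\Gamma$-categories by $E_n$-algebras in permutative categories. These results are non-equivariant and do not identify the homotopy theories of the algebras. Such an identification is not automatic: commutative $\Gamma$-rings do not model all connective $E_\infty$-ring spectra [La].

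### New results

For an operad $\mathcal O$ put $\mathrm{Rig}_{\mathcal O}(\mathcal C)=\mathrm{Alg}_{\mathcal O}(\mathrm{CMon}(\mathcal C))$. In §3 we construct a category $\mathcal B_{\mathcal O}$ of *$\mathcal O$-labelled bispans*. Its morphisms are bispans $S\leftarrow E\to B\to T$ in which the fibres of $E\to B$ are labelled by operations of $\mathcal O$.

**Theorem A.** *Let $\mathcal C$ be presentable and cartesian closed. For every operad $\mathcal O$ there is an equivalence, natural in $\mathcal O$,*
$$\mathrm{Rig}_{\mathcal O}(\mathcal C)\simeq\operatorname{Fun}^\times(\mathcal B_{\mathcal O},\mathcal C).$$
*More generally, $\mathrm{Alg}_{\mathcal O}(\underline{\mathrm{NMon}}(\mathcal C))\simeq\operatorname{Fun}^\times(\mathcal B_{\mathcal O},\mathcal C)$ for every operad in any of the normed contexts of §3, for instance for every $G$-operad.*

For terminal $\mathcal O$ this is the theorem of [CHLL1], respectively that of [CHLL2] in these contexts. Corollary 2 removes the cartesian hypothesis in the non-equivariant case and also covers non-connective ring spectra.

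We call the objects of $\mathrm{Rig}_{\mathcal O}(\mathrm{Cat}_1)$ *$\mathcal O$-rig categories*. For $E_1$, $E_2$ and $E_\infty$, this is the formulation in [GGN] of bimonoidal, braided bimonoidal and symmetric bimonoidal categories with invertible distributivity maps. We use this formulation throughout.

**Theorem B.** *For a single-coloured operad $\mathcal O$, the following are equivalent.*

1. *Every space of operations $\mathcal O(n)$ is a 1-type.*
2. *The functor $|-|\colon\operatorname{Fun}^\times(\mathcal B_{\mathcal O},\mathrm{Cat}_1)\to\operatorname{Fun}^\times(\mathcal B_{\mathcal O},\mathcal S)\simeq\mathrm{Rig}_{\mathcal O}(\mathcal S)$ is a localization.*
3. *This functor is essentially surjective.*

*If they hold, then $K$-theory $\mathrm{Rig}_{\mathcal O}(\mathrm{Cat}_1)\to\mathrm{Alg}_{\mathcal O}(\mathrm{Sp}_{\ge0})$, $R\mapsto|R|^{\mathrm{gp}}$, is also a localization. In particular, this holds for $E_1$, $E_2$ and $E_\infty$.*

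A *finite groupoid* is a finite disjoint union of classifying spaces of finite groups. A *finite cover* is a map whose homotopy fibres are finite sets.

**Theorem C.** *Let $G$ be a finite group, and let $\mathcal T$ be either $\mathbb F_G$ or the category of finite groupoids with $G$-action. Form $\mathrm{Bispan}(\mathcal T)$ with norms and transfers along finite covers. There is a localization*
$$\Phi\colon\mathrm{CRig}(\mathrm{Cat}_1)^{BG}\longrightarrow\operatorname{Fun}^\times(\mathrm{Bispan}(\mathcal T),\mathcal S),\qquad \Phi(R)(T)=|\operatorname{Fun}(T,R)^{hG}|.$$
*Its composite with the reflection onto grouplike functors is also a localization. Consequently:*

- *connective normed $G$-ring spectra are a localization of commutative rig categories with $G$-action;*
- *connective ultra-commutative global ring spectra are a localization of commutative rig categories.*

Thus every space-valued Tambara functor, with all its norms and transfers, has the form $G/H\mapsto|R^{hH}|$ for a single ordinary rig category $R$ with $G$-action.

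To my knowledge, Theorem A for general operads, the localization statements and the sharp criterion in Theorem B, and Theorem C are new. The proof of Theorem A follows the strategy of [CHLL1]. Our proofs of Theorems B and C use Theorem A for coloured operads, even in the commutative case.

## 2. Tools

Localizations are essentially surjective. They can also be cancelled: if $f$ is a localization and $gf\simeq g'f$, then $g\simeq g'$. A *Bousfield localization* is a functor between presentable categories with a fully faithful right adjoint. Besides standard facts from [HTT, HA], we use the following.

**(T1) Spans** [HHLN, §§2, 4]. A *span pair* is a category $\mathcal X$ with a wide subcategory $\mathcal X_0$ of "forward" maps whose base changes exist and are forward. The category $\mathrm{Span}(\mathcal X,\mathcal X_0)$ has the factorization system $(\mathcal X^{\mathrm{op}},\mathcal X_0)$. The functor $\mathrm{Span}$ preserves limits, and $\mathrm{Span}(\mathcal X,\mathcal X^\simeq)\simeq\mathcal X^{\mathrm{op}}$.

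**(T2) Localizations of spans** [CHLL1, Theorem 4.1.1]. Let $\phi\colon(\mathcal X,\mathcal X_0)\to(\mathcal Y,\mathcal Y_0)$ be a map of span pairs. Suppose $\phi$ is a localization at a class $W$ and $\mathcal X_0\to\mathcal Y_0$ is a right fibration. Then $\mathrm{Span}(\phi)$ is a localization at the backward maps given by $W$.

**(T3) Envelopes** [BHS, §2]. Let $\mathcal B$ have a factorization system $(\mathcal B_l,\mathcal B_r)$, and let $\mathrm{Ar}^r(\mathcal B)\subset\mathrm{Ar}(\mathcal B)$ be the full subcategory on the maps in $\mathcal B_r$. The forgetful functor from cocartesian fibrations over $\mathcal B$ to categories over $\mathcal B$ with cocartesian lifts of $\mathcal B_l$ has a left adjoint
$$\mathrm{Env}(\mathcal U)=\mathcal U\times_{\mathcal B}\mathrm{Ar}^r(\mathcal B)\xrightarrow{\ \mathrm{target}\ }\mathcal B.$$
The unit is $u\mapsto(u,\mathrm{id})$. Transport along $e$ sends $(u,s)$ to $(e'_!u,s')$, where $es\simeq s'e'$ is the factorization.

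**(T4) Simplicial presheaves** [HTT, 4.2.4.4, §A.3.7; HA, §1.3.4]. Let $I$ be a small ordinary category, let $\mathsf M=\operatorname{Fun}(I^{\mathrm{op}},\mathrm{sSet})$, and let $\gamma\colon\mathsf M\to\mathcal P(I)$ be the canonical functor. For every Bousfield localization $L\colon\mathcal P(I)\to\mathcal A$, the composite $L\gamma$ is a localization. Fibrant replacement in the localized model structure gives an endofunctor $\rho$ of $\mathsf M$ and a map $\mathrm{id}\to\rho$ inverted by $L\gamma$, such that $\gamma\rho$ takes $L$-local values.

**(T5) Delocalization** [Ci, 7.3.15]. Every small category is a localization of a small ordinary category whose only isomorphisms are identities, namely the category of simplices of a quasi-category modelling it.

## 3. Labelled bispans

### 3.1 Definitions

A *context* is a small extensive locally cartesian closed category $\mathcal F$ with two wide subcategories $\mathcal F_M$ and $\mathcal F_A$. We require that both be closed under base change and finite coproducts, and that the dependent product $m_*$ preserve $\mathcal F_A$-maps for every $m$ in $\mathcal F_M$. These are instances of the semiring contexts of [CHLL2]. Examples are $\mathbb F$ and $\mathbb F_G$ with all maps, and finite groupoids with finite covers.

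Put $\mathcal N=\mathrm{Span}(\mathcal F,\mathcal F_M)$. By [EH, §2.5], $(\mathcal N^{\mathrm{op}},\mathcal F_A)$ is a span pair, in which base change along maps of $\mathcal F$ is computed in $\mathcal F$. Its span category is $\mathrm{Bispan}_{M,A}(\mathcal F)$.

An *operad* in this context is a functor $p\colon\mathcal O\to\mathcal N$ with the following properties.

- For $Y\in\mathcal O$ and $t\colon B\to pY$ in $\mathcal F$, the backward map given by $t$ has a cocartesian lift $Y\to t^*Y$. These lifts are called *inert*.
- If $pY=\coprod_iT_i$ is a finite coproduct, the inert maps $Y\to Y|_{T_i}$ exhibit $Y$ as a product. Every family of objects over the $T_i$ arises in this way.

For $\mathbb F$ and $\mathbb F_G$ these are equivalent to the usual ∞-operads and $G$-∞-operads [BHS, §5]. An $\mathcal O$-algebra is a functor out of $\mathcal O$ over $\mathcal N$ that preserves inert maps.

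Let $\mathrm{Sum}\subset\mathcal O^{\mathrm{op}}$ consist of the opposites of the inert maps $Y\to t^*Y$ with $t$ in $\mathcal F_A$.

**Lemma 1.** *The pair $(\mathcal O^{\mathrm{op}},\mathrm{Sum})$ is a span pair. In $\mathcal B_{\mathcal O}:=\mathrm{Span}(\mathcal O^{\mathrm{op}},\mathrm{Sum})$ we have*
$$\operatorname{Map}_{\mathcal B_{\mathcal O}}(X,Y)\simeq\operatorname*{colim}_{t\colon B\to pY}\operatorname{Map}_{\mathcal O}(X,t^*Y),\tag{1}$$
*where $t$ ranges over the space of $\mathcal F_A$-maps to $pY$. The inclusion $\mathcal O\to\mathcal B_{\mathcal O}$ preserves finite products.*

*Proof.* Let $Y\to Z$ be inert over $\mathcal F_A$, and let $Y\to Y'$ be arbitrary. Their images have a pushout $B'$ in $\mathcal N$, and $pY'\to B'$ is a backward $\mathcal F_A$-map. Lift it to an inert map $Y'\to Z'$. Since $Y\to Z$ is cocartesian, the whole square lifts. For $V\in\mathcal O$ we then have
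$$\begin{aligned}\operatorname{Map}(Z',V)&\simeq\operatorname{Map}(Y',V)\times_{\operatorname{Map}(pY',pV)}\operatorname{Map}(B',pV)\\&\simeq\operatorname{Map}(Y',V)\times_{\operatorname{Map}(pY,pV)}\operatorname{Map}(pZ,pV)\\&\simeq\operatorname{Map}(Y',V)\times_{\operatorname{Map}(Y,V)}\operatorname{Map}(Z,V).\end{aligned}$$
So the lifted square is a pushout, which proves the first claim.

Formula (1) is the description of mapping spaces in a span category, combined with uniqueness of inert lifts.

Suppose $pY=\coprod T_i$. Under (1), composition with $Y\to Y|_{T_i}$ restricts $t$ to its part $t_i$ over $T_i$ and composes with $t^*Y\to t_i^*Y$. By extensivity, the space of maps $t$ is the product of the spaces of maps $t_i$. Also $t^*Y\simeq\prod t_i^*Y$ in $\mathcal O$. Hence $Y\simeq\prod Y|_{T_i}$ in $\mathcal B_{\mathcal O}$. ∎

A morphism $X\to Y$ in $\mathcal B_{\mathcal O}$ is thus a bispan $pX\leftarrow E\to B\xrightarrow{t}pY$, together with a map $X\to t^*Y$ lifting the span $pX\leftarrow E\to B$. For $\mathcal O=\mathcal N$ we recover $\mathrm{Bispan}_{M,A}(\mathcal F)$.

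We next recall the normed category of normed monoids from [CHLL2, §§3–4]. Let $\mathrm{Span}_{\mathrm{pb}}(\mathrm{Ar}\,\mathcal F)$ be the span category whose forward maps are the cartesian squares over $\mathcal F_M$. Evaluation at the target maps it to $\mathcal N$. Put
$$\mathcal E=\mathrm{Span}\big(\mathrm{Span}_{\mathrm{pb}}(\mathrm{Ar}\,\mathcal F)^{\mathrm{op}},\ \text{fibrewise }\mathcal F_A\text{-maps}\big).$$
Then $\mathcal E\to\mathcal N$ is a cocartesian fibration with fibres $\mathcal E_T=\mathrm{Span}_A(\mathcal F_{/T})$. A span with legs $(f,m)$ acts by $m_*f^*$.

The cartesian fibration $\mathcal H\to\mathcal N$ for $T\mapsto\operatorname{Fun}(\mathcal E_T,\mathcal C)$ satisfies
$$\operatorname{Fun}_{/\mathcal N}(\mathcal O,\mathcal H)\simeq\operatorname{Fun}(\mathcal O\times_{\mathcal N}\mathcal E,\mathcal C)$$
naturally in $\mathcal O$ [GHN, §7]. It is also a cocartesian fibration, with transport given by left Kan extension. The normed category $\underline{\mathrm{NMon}}(\mathcal C)$ is its full subcategory on the product-preserving functors.

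So $\mathcal O$-algebras in $\underline{\mathrm{NMon}}(\mathcal C)$ are the functors $P\colon\mathcal O\times_{\mathcal N}\mathcal E\to\mathcal C$ satisfying:

- **(a)** each $P(Y,-)\colon\mathcal E_{pY}\to\mathcal C$ preserves finite products;
- **(b)** for each $f\colon T'\to pY$, the structure map exhibits $P(f^*Y,-)$ as the left Kan extension of $P(Y,-)$ along $f^*\colon\mathcal E_{pY}\to\mathcal E_{T'}$.

### 3.2 Proof of Theorem A

**Step 1: $\mathcal O\times_{\mathcal N}\mathcal E$ is a span category.** Let $\mathrm{Ar}^{\mathrm{in}}(\mathcal O)\subset\mathrm{Ar}(\mathcal O)$ be the full subcategory on the inert maps. Uniqueness of cocartesian lifts gives
$$\mathrm{Ar}^{\mathrm{in}}(\mathcal O)\simeq\mathcal O\times_{\mathcal N}\mathrm{Ar}^{\mathrm{in}}(\mathcal N),$$
where the pullback uses the source of an arrow.

Evaluation $\mathrm{Ar}(\mathcal F)\times[1]\to\mathcal F$ is a map of span pairs if only the identities of $[1]$ are declared forward. Applying $\mathrm{Span}$ gives an essentially surjective functor $\mathrm{Span}_{\mathrm{pb}}(\mathrm{Ar}\,\mathcal F)\to\mathrm{Ar}^{\mathrm{in}}(\mathcal N)$ over $\mathcal N$. It is fully faithful. Indeed, on both sides, the space of maps from $B\to T$ to $B'\to T'$ over a span $T\leftarrow E\to T'$ is $\operatorname{Map}_{/T}(E\times_{T'}B',B)$.

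Put $\mathcal X=\mathrm{Ar}^{\mathrm{in}}(\mathcal O)^{\mathrm{op}}$. Its objects are pairs $(Y,t\colon B\to pY)$. Let $\mathcal X_0$ consist of the maps that are invertible on $Y$ and are given by an $\mathcal F_A$-map on $B$. Since $\mathrm{Span}$ preserves pullbacks,
$$\mathcal O\times_{\mathcal N}\mathcal E\simeq\mathrm{Span}(\mathcal X,\mathcal X_0).$$

**Step 2: a localization.** Let $\tau\colon\mathcal X\to\mathcal O^{\mathrm{op}}$ be the evaluation $(Y,t)\mapsto t^*Y$. By Lemma 1, base changes of $\mathcal X_0$-maps are computed pointwise, so $\tau$ is a map of span pairs. It inverts the class $W$ of maps
$$w\colon(f^*Y,\ B\to T')\longrightarrow(Y,\ B\to T'\xrightarrow{f}pY).$$
It has the fully faithful left adjoint $Z\mapsto(Z,\mathrm{id})$, and the counit lies in $W$. So $\tau$ is a localization at $W$.

The slices $(\mathcal X_0)_{/(Y,t)}$ and $\mathrm{Sum}_{/t^*Y}$ are both $(\mathcal F_A)_{/B}$, compatibly with $\tau$. Hence $\mathcal X_0\to\mathrm{Sum}$ is a right fibration. By (T2),
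$$\mathrm{Span}(\tau)\colon\mathcal O\times_{\mathcal N}\mathcal E\to\mathcal B_{\mathcal O}$$
is a localization at $W^{\mathrm{op}}$. It is natural in $\mathcal O$ by construction.

**Step 3: the conditions (a) and (b).** Let $f\colon T'\to T=pY$, let $C\in\mathcal F_{/T}$, and let $B\in\mathcal F_{/T'}$. Spans $C\leftarrow Z\to B$ over $T$ are the same as spans $f^*C\leftarrow Z\to B$ over $T'$. So $f^*\colon\mathcal E_T\to\mathcal E_{T'}$ has the right adjoint $f_!$ given by composition with $f$. The counit is the backward map given by $B\to T'\times_TB$.

Left Kan extension along $f^*$ is therefore restriction along $f_!$. Condition (b) says that the composites
$$P(Y,f_!B)\to P(f^*Y,f^*f_!B)\to P(f^*Y,B)$$
are invertible. These composites are exactly the maps $P(w^{\mathrm{op}})$. So (b) holds if and only if $P$ factors through a functor $\bar P\colon\mathcal B_{\mathcal O}\to\mathcal C$.

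Products in $\mathcal E_T$ are given by coproducts in $\mathcal F_{/T}$, with backward projections. So (a) then says that $\bar P(t^*Y)\simeq\prod\bar P(t_i^*Y)$ for all finite decompositions $B=\coprod B_i$. By Lemma 1, this means that $\bar P$ preserves finite products. This proves the normed statement.

**Step 4: comparison with [GGN].** Let $\mathcal F=\mathbb F$. By [CHLL1, §§3.2–3.3], $\mathcal E=\mathrm{Span}(\mathbb F)^\otimes$, and the tensor product on $\mathrm{CMon}(\mathcal C)$ is a localization of Day convolution on $\operatorname{Fun}(\mathrm{Span}(\mathbb F),\mathcal C)$.

Apply the universal properties of Day convolution and of cartesian structures [HA, §2.2.6, 2.4.1.7]. They identify $\mathrm{Rig}_{\mathcal O}(\mathcal C)$ with the functors $P\colon\mathcal O\times_{\mathcal N}\mathcal E\to\mathcal C$ such that $P(Y,B)\simeq\prod_{i\in pY}P(Y_i,B_i)$, and such that $P(Y,-)$ preserves products when $pY=*$.

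By two-out-of-three, this pair of conditions and the pair (a), (b) are each equivalent to invertibility of all the maps
$$P(Y,t\colon B\to pY)\to\prod_{b\in B}P(Y_{t(b)},*).$$
So they define the same full subcategory. ∎

Let $\mathcal O$ be a $G$-operad. Combining Theorem A with the recognition theorem [CHLL2, Theorem A] identifies $\mathcal O$-algebras in connective $G$-spectra with grouplike product-preserving functors $\mathcal B_{\mathcal O}\to\mathcal S$. Allowing colours also has the following formal consequence.

**Corollary 2.** *Let $\mathcal V$ be presentably symmetric monoidal. Choose $\kappa$ such that $\mathcal V$ is $\kappa$-compactly generated and its $\kappa$-compact objects form a symmetric monoidal subcategory, and put $\mathcal I=(\mathcal V^\kappa)^{\mathrm{op}}$. For every operad $\mathcal O$, the category $\mathrm{Alg}_{\mathcal O}(\mathrm{CMon}(\mathcal V))$ is the full subcategory of $\operatorname{Fun}^\times(\mathcal B_{\mathcal O\times\mathcal I},\mathcal S)$ on the functors that preserve $\kappa$-small limits on $\{y\}\times\mathcal I$ for each colour $y$. For $\mathcal V=\mathrm{Sp}$, this describes all $\mathcal O$-ring spectra.*

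*Proof.* Tensor the symmetric monoidal Bousfield localization $\operatorname{Fun}(\mathcal I,\mathcal S)\to\mathcal V$ with $\mathrm{CMon}(\mathcal S)$, and use $\mathcal V\otimes\mathrm{CMon}(\mathcal S)\simeq\mathrm{CMon}(\mathcal V)$ from [GGN]. As in [CHLL1, §3.3], the result is a symmetric monoidal localization of the Day convolution on $\operatorname{Fun}(\mathcal I,\mathrm{CMon}(\mathcal S))$. Its local objects are the functors preserving $\kappa$-small limits. The $\mathcal O$-algebras for Day convolution form $\mathrm{Rig}_{\mathcal O\times\mathcal I}(\mathcal S)$, to which Theorem A applies. ∎

## 4. Homotopy colimits of rig categories

From now on $\mathcal F=\mathbb F$, and $\mathcal O$ has a single colour $y$. Write $\mathcal B=\mathcal B_{\mathcal O}$ and $\mathrm{Rig}=\mathrm{Rig}_{\mathcal O}$. The objects of $\mathcal B$ are the finite powers $y^B$. A map $g\colon B\to B'$ gives a sum map $g_\oplus\colon y^B\to y^{B'}$.

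Let $\mathcal D$ be the category of pairs $(J,D)$, where $J$ is a small ordinary category with finite coproducts and $D\colon J\to\mathrm{Rig}(\mathrm{Cat}_1)$ is any functor. A morphism $(J,D)\to(J',D')$ consists of a functor $f\colon J\to J'$ preserving finite coproducts and a map $D\to D'f$. Write $\int_JD$ for the covariant Grothendieck construction of the underlying diagram of categories.

One can add and multiply objects of $\int_JD$ using coproducts in $J$, but the distributivity maps are then not invertible. We repair this by passing to formal sums. The construction is modelled on Thomason's homotopy colimit of symmetric monoidal categories [T1], which Baas–Dundas–Richter–Rognes [BDRR] applied to graded rig categories. Theorem A supplies the coherences.

**Proposition 3.** *There is a functor $Q\colon\mathcal D\to\mathrm{Rig}(\mathrm{Cat}_1)$, together with:*

1. *a natural functor of underlying categories $\iota\colon\int_JD\to Q(J,D)$, which has a left adjoint;*
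2. *a natural map of rig categories $\epsilon\colon Q(*,R)\to R$, with a natural equivalence $\epsilon\iota\simeq\mathrm{id}$.*

*Proof.* **Construction.** Let $\mathcal O_J=\mathcal O\times_{\mathcal N}J^\amalg$, where $J^\amalg$ is the cocartesian monoidal structure, and let $\mathcal B_J=\mathcal B_{\mathcal O_J}$. Its objects are pairs $(y^B,j)$ with $j\in J^B$.

By [HA, 2.4.3.18], $\mathcal O_J$-algebras are $J$-diagrams of $\mathcal O$-algebras. Theorem A therefore gives, naturally in $J$,
$$\operatorname{Fun}(J,\mathrm{Rig}(\mathrm{Cat}_1))\simeq\operatorname{Fun}^\times(\mathcal B_J,\mathrm{Cat}_1).$$
Let $\mathcal U\to\mathcal B_J$ be the cocartesian fibration corresponding to $D$, and let $r\colon\mathcal U\to\mathcal B_J\to\mathcal B$ be the composite.

The projection $\mathcal O_J\to\mathcal O$ is a cocartesian fibration. Its cocartesian morphisms remain cocartesian for $\mathcal B_J\to\mathcal B$. Indeed, by (1), the square of mapping spaces to be tested lies over the space of maps $t$. Its fibre over each $t$ is a square of the same kind for $\mathcal O_J\to\mathcal O$, and hence is a pullback.

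It follows that $r$ has cocartesian lifts of all maps in $\mathcal O$. Morphisms of $\mathcal D$ induce functors preserving these lifts, because they preserve finite coproducts in $J$. Apply (T3) to the factorization system $(\mathcal O,\mathrm{Sum})$, and define $Q(J,D)\colon\mathcal B\to\mathrm{Cat}_\infty$ as the straightening of $\mathrm{Env}(\mathcal U)$. This is functorial on $\mathcal D$.

**The values are ordinary categories.** By cancellation in a factorization system, the full subcategory of $\mathcal B_{/y^T}$ on the sum maps is $\mathrm{Sum}_{/y^T}\simeq\mathbb F_{/T}$. Hence
$$Q(J,D)(y^T)\simeq\mathcal U\times_{\mathcal B}\mathbb F_{/T}.$$
An object is a triple $(B\to T,j,x)$ with $j_b\in J$ and $x_b\in D(j_b)$ for $b\in B$.

By (1), the maps $(y^B,j)\to(y^{B'},j')$ in $\mathcal B_J$ over $g_\oplus$ form the set $\prod_b\operatorname{Hom}_J(j_b,j'_{g(b)})$. Write $(g,\alpha)$ for the map corresponding to a family $\alpha$. It is $\alpha$ followed by the sum along $g$. Thus
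$$\operatorname{Map}\big((B,j,x),(B',j',x')\big)\simeq\coprod_{(g,\alpha)}\operatorname{Hom}\big((g,\alpha)_!x,\ x'\big),\tag{2}$$
where $g$ ranges over maps over $T$ and the Hom is taken in $\prod_{b'}D(j'_{b'})$. This is a set.

**Products are preserved.** Transport along the $i$-th projection $y^T\to y$ restricts a triple to the fibre $B_i$. The resulting functor $Q(J,D)(y^T)\to\prod_{i\in T}Q(J,D)(y)$ is therefore essentially surjective.

To see that it is fully faithful, take $u,u'\in\mathcal U$ over $y^B,y^{B'}$. Let $u\to u_i$ and $u'\to u_i'$ be $r$-cocartesian lifts of the projections to $y^{B_i}$ and $y^{B_i'}$. Since $\mathcal U\to\mathcal B_J$ classifies a product-preserving functor, $u'\simeq\prod u_i'$ in $\mathcal U$. For $g=\coprod g_i$ we obtain
$$\operatorname{Map}^{g_\oplus}(u,u')\simeq\prod_i\operatorname{Map}^{g_{i\oplus}\circ\mathrm{pr}_i}(u,u'_i)\simeq\prod_i\operatorname{Map}^{g_{i\oplus}}(u_i,u'_i),$$
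where superscripts indicate the underlying map in $\mathcal B$. Taking the union over $g$ proves full faithfulness. So $Q(J,D)$ is a rig category.

**The maps $\iota$ and $\epsilon$.** The fibre of $\mathcal B_J\to\mathcal B$ over $y$ is $J$, so the fibre of $r$ over $y$ is $\int_JD$. Define $\iota$ as the fibre over $y$ of the unit $\mathcal U\to\mathrm{Env}(\mathcal U)$. It is the inclusion of the triples with $B=*$.

Given a triple $(B,j,x)$, put $j_0=\coprod_bj_b$. Let $\sigma\colon(y^B,j)\to(y,j_0)$ be the map over the sum $y^B\to y$ given by the coproduct inclusions $\mathrm{in}_b$. For $\beta\colon j_0\to j'$, the composite $\beta\sigma$ corresponds to the family $(\beta\,\mathrm{in}_b)_b$. So $\beta\mapsto\beta\sigma$ is a bijection onto the maps $(y^B,j)\to(y,j')$ over the sum. By (2), the map $(B,j,x)\to\iota(j_0,\sigma_!x)$ is universal among maps to the image of $\iota$. This gives the left adjoint.

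If $J=*$, then $r$ is the cocartesian fibration classifying $R$. Define $\epsilon$ as the counit of (T3). A triangle identity gives $\epsilon\iota\simeq\mathrm{id}$. ∎

Fix a finite group $G$ and put $\mathcal A=\mathrm{Rig}(\mathrm{Cat}_1)^{BG}$. By functoriality, a diagram $D\colon J\to\mathcal A$ gives an object $Q(J,D)\in\mathcal A$, where $G$ acts trivially on $J$. A cocone $D\to R$ gives a map $Q(J,D)\to Q(*,R)\to R$, which we also call $\epsilon$.

For a finite groupoid $T$ with $G$-action and a category $R$ with $G$-action, put
$$\Phi_T(R)=|\operatorname{Fun}(T,R)^{hG}|=\big|\lim\nolimits_{T_{hG}}R\big|.$$

**Lemma 4.** *Suppose $J$ has colimits indexed by finite groupoids, and let $D\colon J\to\mathcal A$. There is a natural equivalence*
$$\operatorname*{colim}_{j\in J}\Phi_TD(j)\simeq\Phi_TQ(J,D).$$
*For a cocone $D\to R$, it identifies $\Phi_T(\epsilon)$ with the canonical map $\operatorname{colim}_J\Phi_TD\to\Phi_TR$.*

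*Proof.* Write $\lim$ for the limit over the finite groupoid $T_{hG}$. Applying it to the cocartesian fibration $\int_JD\to J$ gives a cocartesian fibration over $\operatorname{Fun}(T_{hG},J)$. Its pullback along the diagonal $J\to\operatorname{Fun}(T_{hG},J)$ is $\int_J\lim D$. We obtain natural functors
$$\textstyle\int_J\lim D\longrightarrow\lim\int_JD\xrightarrow{\ \lim\iota\ }\lim Q(J,D).$$

By hypothesis the diagonal is a right adjoint, hence cofinal. Cofinal functors are stable under pullback along cocartesian fibrations [HTT, 4.1.2.15]. So the first functor is cofinal.

The second functor has a left adjoint. Indeed, $\iota$ has one, and the Beck–Chevalley conditions for passing to the limit [HA, 4.7.4.18] hold because all transition functors are equivalences.

Both functors therefore induce equivalences on classifying spaces. Finally, $|\int_J\lim D|\simeq\operatorname{colim}_J|\lim D|$. The last assertion follows from naturality and $\epsilon\iota\simeq\mathrm{id}$. ∎

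## 5. The localization theorem

Assume now that every $\mathcal O(n)$ is a 1-type. The free commutative monoid functor $\mathrm{Sym}\colon\mathcal S\to\mathrm{CMon}(\mathcal S)$ is a symmetric monoidal left adjoint. So the free $\mathcal O$-semiring on a space $T$ is
$$F(T)=\mathrm{Sym}\Big(\coprod_n(\mathcal O(n)\times T^n)_{h\Sigma_n}\Big).$$
If $T$ is a 1-type, so is $F(T)$. It is then also the free rig category on $T$, since maps from a groupoid to $R$ factor through $R^\simeq$. We write $F$ for the free functor $\mathrm{Cat}_1^{BG}\to\mathcal A$ as well.

Let $\mathcal T$ be a full subcategory of finite groupoids with $G$-action that contains the free orbit $G$ and is closed under finite coproducts. Let $\mathcal K\subset\mathcal A$ be the full subcategory on the objects $F(T)$ with $T\in\mathcal T$. Put $\mathcal P_\Sigma(\mathcal K)=\operatorname{Fun}^\times(\mathcal K^{\mathrm{op}},\mathcal S)$.

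For $R\in\mathcal A$, give $R^{[n]}=\operatorname{Fun}([n],R)$ the pointwise rig structure. Define
$$N\colon\mathcal A\to\mathcal P(\mathcal K\times\Delta),\qquad NR(FT,n)=\operatorname{Map}_{\mathcal A}(FT,R^{[n]})\simeq\operatorname{Map}\big([n],\operatorname{Fun}(T,R)^{hG}\big).$$
This functor has a left adjoint $L$, which sends the representable $(FT,n)$ to $F(T\times[n])$.

Let $L'\colon\mathcal P(\mathcal K\times\Delta)\to\mathcal P_\Sigma(\mathcal K)$ be the colimit over $\Delta^{\mathrm{op}}$, followed by the reflection onto $\mathcal P_\Sigma(\mathcal K)$. It is a Bousfield localization, since $\Delta$ is weakly contractible. Put $\Phi=L'N$. Geometric realization preserves finite products, so
$$\Phi(R)(FT)\simeq\Phi_T(R).$$

**Theorem 5.** *For every Bousfield localization $\ell\colon\mathcal P_\Sigma(\mathcal K)\to\mathcal Z$, the functor $\ell\Phi\colon\mathcal A\to\mathcal Z$ is a localization.*

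*Proof.* **Step 1: $N$ is fully faithful.** The Rezk nerve $\mathrm{Cat}_1\to\mathcal P(\Delta)$ is fully faithful and preserves products. By Theorem A, it induces a full embedding of $\mathcal A$ into simplicial objects of $\mathrm{Rig}(\mathcal S)^{BG}$.

The objects $F(G\times B)$, for $B$ a finite set, are compact projective generators of $\mathrm{Rig}(\mathcal S)^{BG}$ and are closed under finite coproducts. They therefore form a dense subcategory [HTT, 5.5.8.22]. So the larger full subcategory $\mathcal K$ is dense as well, which means that $\mathrm{Rig}(\mathcal S)^{BG}\to\mathcal P(\mathcal K)$ is fully faithful. Applying this functor levelwise after the Rezk nerve gives $N$.

Thus $L$ is a Bousfield localization. Its unit induces a transformation
$$\theta\colon L'\to L'NL=\Phi L,$$
which is invertible on $L$-local objects.

**Step 2: $\theta$ is invertible on finite coproducts of representables.** Let $Z=\coprod_k(FT_k,n_k)$ and $Z_0=\coprod_k(FT_k,0)$, and let $Z_0\to Z$ be the inclusion of the initial vertices. Put $T=\coprod T_k$ and $S=\coprod T_k\times[n_k]$.

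Since $LZ_0=FT$ is a groupoid, $\Phi LZ_0$ is represented by $FT$. The map $\theta_{Z_0}$ is then invertible because the Yoneda embedding $\mathcal K\to\mathcal P_\Sigma(\mathcal K)$ preserves finite coproducts. Also, $L'$ inverts $Z_0\to Z$. It remains to show that $\Phi$ inverts $F(i)\colon FT\to FS$, where $i\colon T\to S$ is the inclusion.

The projection $\pi\colon S\to T$ satisfies $\pi i=\mathrm{id}$, and there is an equivariant natural transformation $i\pi\Rightarrow\mathrm{id}$. The corresponding functor $S\to S^{[1]}\to(FS)^{[1]}$ extends to a map $FS\to(FS)^{[1]}$ in $\mathcal A$ with endpoints $F(i\pi)$ and $\mathrm{id}$. Every $\Phi_{T'}$ sends the two endpoint evaluations to homotopic maps. Hence $\Phi_{T'}F(\pi)$ is a homotopy inverse of $\Phi_{T'}F(i)$, as required.

**Step 3: passage to an ordinary indexing category.** By (T5), choose a localization $v\colon I\to\mathcal K\times\Delta$, where $I$ is ordinary and has no non-identity isomorphisms. The functor $v^*$ on presheaves is fully faithful, and its left adjoint $v_!$ preserves representables.

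Replace $N,L,L'$ by $v^*N,\ Lv_!,\ L'v_!$. Then $L$ and $L'$ are Bousfield localizations of $\mathcal P(I)$, we still have $\Phi=L'N$, and the conclusions of Steps 1 and 2 still hold.

Let $\mathsf M$ and $\gamma$ be as in (T4), and regard $\mathsf M$ as set-valued presheaves on $I\times\Delta$. Let $J\subset\mathsf M$ be the full subcategory of finite coproducts of representables. By Step 2, $\theta\gamma$ is invertible on $J$.

Since $I\times\Delta$ has no non-identity isomorphisms, an automorphism of an object of $J$ only permutes its summands. Hence the quotient of such an object by a finite group action is again in $J$, with one summand for each orbit. It follows that, for every $X\in\mathsf M$, the category $J_{/X}$ has colimits indexed by finite groupoids. These colimits are preserved by the functors $J_{/X}\to J_{/X'}$.

**Step 4: a resolution functor.** Define
$$\widetilde Q\colon\mathsf M\to\mathcal A,\qquad\widetilde Q(X)=Q\big(J_{/X},\ (j\to X)\mapsto L\gamma j\big).$$
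The tautological cocones give a natural map $\epsilon\colon\widetilde Q\to L\gamma$. We claim that the two maps
$$\Phi\epsilon\colon\Phi\widetilde Q\to\Phi L\gamma\qquad\text{and}\qquad\theta\gamma\colon L'\gamma\to\Phi L\gamma\tag{3}$$
are equivalent over their common target. It suffices to show that both are invertible on $J$ and that both sources are left Kan extended from $J$. Each map is then the canonical map from the left Kan extension of $\Phi L\gamma|_J$.

For the first map, Lemma 4 gives
$$\Phi_T\widetilde Q(X)\simeq\operatorname*{colim}_{j\in J_{/X}}\Phi_TL\gamma j,$$
naturally in $X$ and over $\Phi_TL\gamma X$. So $\Phi_T\widetilde Q$ is left Kan extended from $J$, and $\Phi_T\epsilon$ is invertible on $J$. The categories $J_{/X}$ have finite coproducts and are therefore sifted. Sifted colimits in $\mathcal P_\Sigma(\mathcal K)$ are computed pointwise, so both statements hold for $\Phi$ itself.

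For the second map, invertibility on $J$ was noted in Step 3. The functor $L'\gamma$ is the restriction of a colimit-preserving functor along the full inclusion $\mathsf M\subset\mathcal P(I\times\Delta)$. So it is left Kan extended from the representables, and hence also from $J$ [HTT, 4.3.2.8]. This proves the claim.

Let $\rho$ be the replacement functor of (T4) for $L$. Since $\theta$ is invertible on $L$-local objects, the comparison (3) gives
$$\Phi\widetilde Q\simeq L'\gamma,\qquad\text{and}\qquad\Phi\text{ inverts }\epsilon\rho\colon\widetilde Q\rho\to L\gamma\rho\simeq L\gamma.\tag{4}$$

**Step 5: the inverse equivalence.** Let $q\colon\mathcal A\to\mathcal A[W^{-1}]$ be the localization at the maps inverted by $\ell\Phi$, and write $\ell\Phi=\psi q$.

By (4) and (T4), $\psi q\widetilde Q\simeq\ell L'\gamma$ is a localization. By the definition of $W$, every map it inverts is inverted by $q\widetilde Q$. So there is a functor $s\colon\mathcal Z\to\mathcal A[W^{-1}]$ with
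$$s\psi q\widetilde Q\simeq q\widetilde Q.\tag{5}$$
Applying $\psi$ to (5) and cancelling the localization $\psi q\widetilde Q$ gives $\psi s\simeq\mathrm{id}$.

By (4) we also have $q\widetilde Q\rho\simeq qL\gamma$. Precomposing (5) with $\rho$ therefore gives $s\psi qL\gamma\simeq qL\gamma$. Cancelling the localizations $L\gamma$ and $q$ gives $s\psi\simeq\mathrm{id}$. So $\psi$ is an equivalence. ∎

## 6. Proofs of Theorems B and C

*Proof of Theorem B.* Assume (1), and apply Theorem 5 with $G=1$ and $\mathcal T=\mathbb F$. By Theorem A and the Yoneda lemma, the free semiring on a finite set $B$ is $\operatorname{Map}_{\mathcal B}(y^B,-)$. Hence $\mathcal K^{\mathrm{op}}\simeq\mathcal B$, and $\Phi$ is postcomposition with $|-|$.

Taking $\ell=\mathrm{id}$ gives (2). Group completion is a Bousfield localization $\mathrm{Rig}_{\mathcal O}(\mathcal S)\to\mathrm{Alg}_{\mathcal O}(\mathrm{Sp}_{\ge0})$ by [GGN]. Taking it as $\ell$ gives the statement about $K$-theory.

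Condition (2) implies (3), since localizations are essentially surjective.

Assume (3), and choose an equivalence $X:=\operatorname{Map}_{\mathcal B}(y^n,-)\to|R|$ with $R$ a rig category. The map $R(y^n)^\simeq\to|R(y^n)|$ is surjective on components. By the Yoneda lemma, the equivalence therefore factors through $R^\simeq$. So $X(y)$ is a retract of a 1-type, and is itself a 1-type. By formula (1), $\mathcal O(n)$ is the union of the components of $X(y)$ lying over the bispan $n\xleftarrow{=}n\to*\to*$, which has no nontrivial automorphisms. So $\mathcal O(n)$ is a 1-type. ∎

For Theorem C, let $\mathcal O$ be the commutative operad. We must identify $\mathcal K$.

**Lemma 6.** *For $\mathcal T$ as in Theorem C, the functor $F\colon\mathcal T\to\mathcal K$ extends to an equivalence $\mathrm{Bispan}(\mathcal T)^{\mathrm{op}}\simeq\mathcal K$.*

*Proof.* Let $\mathcal Y=\mathcal S^{BG}$. Finite covers in $\mathcal Y$ are stable under composition, base change, and dependent products along finite covers. So we may form $\mathrm{Bispan}(\mathcal Y)$ with norms and transfers along finite covers [EH]. Its mapping space $\mathrm{Bi}(S,T)$ is the space of diagrams $S\leftarrow E\to B\to T$ whose last two maps are finite covers. A finite cover of an object of $\mathcal T$ lies in $\mathcal T$, so $\mathrm{Bispan}(\mathcal T)$ is a full subcategory.

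We use two properties of $\mathrm{Bi}$.

(i) The functor $\mathrm{Bi}(S,-)\colon\mathcal Y^{\mathrm{op}}\to\mathcal S$ preserves limits. Indeed, a point is a diagram $S\times T\leftarrow E\to B$ in $\mathcal Y_{/T}$ in which $E$ and $B$ are fibrewise finite sets. By descent, $T\mapsto\mathcal Y_{/T}$ sends colimits to limits.

(ii) For a finite set $C$, passing to the fibre over $1\in G$ gives
$$\mathrm{Bi}(S,G\times C)\simeq\operatorname*{colim}_{E\to B\to C}S^E,$$
where the colimit is over the groupoid of such diagrams of finite sets. In particular, this space preserves sifted colimits as a functor of $S\in\mathcal Y$.

The functor $G\times-\colon\mathbb F\to\mathcal Y$ identifies $\mathbb F_{/C}$ with the finite covers of $G\times C$, compatibly with pullback. It therefore induces a product-preserving functor on bispan categories, on which $G$ acts by right translation. Restricting corepresentable functors along it defines
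$$\Psi\colon\mathrm{Bispan}(\mathcal Y)^{\mathrm{op}}\to\mathrm{CRig}(\mathcal S)^{BG},\qquad\Psi(S)(C)=\mathrm{Bi}(S,G\times C).$$
The backward maps give an equivariant map $S\simeq\operatorname{Map}_{\mathcal Y}(G,S)\to\Psi(S)(*)$. It extends to a map $F(S)\to\Psi(S)$, natural in $S\in\mathcal Y$.

Suppose $S$ is a finite $G$-set. Applying $G\times-$ and precomposing with the backward map given by the action $G\times S\to S$ defines a map of underlying semirings
$$\operatorname{Map}_{\mathrm{Bispan}(\mathbb F)}(S,-)\to\Psi(S).$$
It is an equivalence by (ii). Its source is free on $S$, and it agrees with $F(S)\to\Psi(S)$ on generators. So the latter map is an equivalence for finite $G$-sets.

Both $F$ and $\Psi|_{\mathcal Y}$ preserve sifted colimits, and finite free $G$-sets generate $\mathcal Y$ under sifted colimits. Hence $F\simeq\Psi|_{\mathcal Y}$.

Finally, consider the map induced by $\Psi$,
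$$\mathrm{Bi}(S,T)\to\operatorname{Map}(\Psi T,\Psi S)\simeq\operatorname{Map}_{\mathcal Y}\big(T,\mathrm{Bi}(S,G)\big).$$
It is natural in $T\in\mathcal Y^{\mathrm{op}}$, and for $T=G$ it is the identity of $\mathrm{Bi}(S,G)$. Both sides send colimits in $T$ to limits, using (i). Since $G$ generates $\mathcal Y$ under colimits, the map is always an equivalence. So $\Psi$ is fully faithful, and it carries $\mathrm{Bispan}(\mathcal T)^{\mathrm{op}}$ onto $\mathcal K$. ∎

*Proof of Theorem C.* By Lemma 6, $\mathcal P_\Sigma(\mathcal K)\simeq\operatorname{Fun}^\times(\mathrm{Bispan}(\mathcal T),\mathcal S)$. Theorem 5 with $\ell=\mathrm{id}$ gives the first assertion.

A product-preserving functor is grouplike if and only if it inverts the additive shear map of $T\amalg T$ for every $T\in\mathcal T$. So the grouplike functors are the local objects for a set of maps. Their reflection is therefore a Bousfield localization, and Theorem 5 applies to it.

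For $\mathcal T=\mathbb F_G$, the grouplike functors are the connective normed $G$-ring spectra [CHLL2, Theorem B]. For $G=1$ and $\mathcal T$ the finite groupoids, they are the connective ultra-commutative global ring spectra [LLP, Theorem 8.20]. ∎
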